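# The inverse Askey–Wilson operator is a companion matrix: a short proof of a theorem of Ismail, Rahman and Zhang

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ismail, Rahman and Zhang determined the eigenvalues of a right inverse of the Askey–Wilson operator on the $L^2$ space with the continuous $q$-Jacobi weight. We give a short proof of their theorem. In the continuous $q$-Hermite basis the operator is an infinite companion matrix, so its eigenvectors are geometric sequences. No three-term recurrence is solved and no asymptotic formula is derived. Their $q$-plane wave expansion follows in a few more lines.

## 1. The theorem

Fix $0<q<1$ and $\alpha,\beta>-1$, and put
$$
p=q^{1/2},\qquad A=p^{\alpha+1},\qquad B=p^{\beta+1},\qquad \kappa=\frac{1-q}{2q^{1/4}} .
$$
We use the notation of [GR] for $q$-shifted factorials and basic hypergeometric series. Write $x=(z+z^{-1})/2$ and $f[z]=f(x)$. The Askey–Wilson operator $\mathcal D_q$ and its rescaling $D$ are given by
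$$
Df=\kappa\,\mathcal D_qf=p^{1/2}\,\frac{f[z/p]-f[pz]}{z-z^{-1}} .
$$
The operator $D$ kills constants and lowers the degree of every other polynomial in $x$ by exactly one.

### The operator

We recall the classical facts ([AW], [GR, Chapter 7]) from which the operator is defined in [IRZ, (1.7)–(1.19)]. The continuous $q$-Jacobi polynomials $P_n=P_n^{(\alpha,\beta)}(x|q)$ are
$$
P_n=\frac{p^{\alpha n}(A,-B;p)_n}{(p,-AB/p;p)_n}\sum_{k=0}^n
\frac{(p^{-n},ABp^{n-1};p)_k}{(A,-B;p)_k}\,(-p)^k u_k,
\qquad
u_k=\frac{(-1)^k(p^{1/2}z,p^{1/2}/z;p)_k}{(q;q)_k}. \tag{1}
$$
Here $u_k$ is a polynomial in $x$ of degree $k$. The weight on $(-1,1)$ is $w_{\alpha,\beta}=w/\omega_{\alpha,\beta}$, where
$$
w(x)=\frac{(z^2,z^{-2};q)_\infty}{\sqrt{1-x^2}},\qquad
\omega_{\alpha,\beta}(x)=(az,a/z,-bz,-b/z;p)_\infty , \tag{2}
$$
with $a=p^{\alpha+1/2}$ and $b=p^{\beta+1/2}$. The function $\omega_{\alpha,\beta}$ is entire in $x$.

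For $\alpha,\beta\ge-\frac12$, the $P_n$ are orthogonal with respect to $d\mu=w_{\alpha,\beta}\,dx$. For each parameter in $(-1,-\frac12)$, the orthogonality measure $\mu$ has in addition one point mass outside $[-1,1]$; see [AW, §2]. This will make no difference to the proof. We write
$$
L(f)=\frac1{\mu(\mathbb R)}\int f\,d\mu .
$$
The squared norms $h_n=\int P_n^2\,d\mu$ are explicit products, and $h_n\asymp q^{n(\alpha+1/2)}$. Here $\asymp$ means that the ratio lies between two positive constants.

A superscript $+$ denotes the parameters $(\alpha+1,\beta+1)$. For $n\ge1$,
$$
\mathcal D_qP_n=\xi_nP_{n-1}^+,\qquad
\xi_n=\frac{2q^{-n+(2\alpha+5)/4}(1-q^{n+\alpha+\beta+1})}{(1-q)(1+AB/p)(1+AB)}\asymp q^{-n}. \tag{3}
$$
The operator $T=T_{\alpha,\beta;q}$ is defined on $\mathcal H=L^2([-1,1],w_{\alpha+1,\beta+1}\,dx)$ by
$$
TP_n^+=P_{n+1}/\xi_{n+1}\qquad(n\ge0). \tag{4}
$$
Since $h_{n+1}/(\xi_{n+1}^2h_n^+)\asymp q^n$, this defines a Hilbert–Schmidt operator $\mathcal H\to L^2(\mu)$. It is the integral operator of [IRZ, (1.18)–(1.19)].

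The ratio $w_{\alpha+1,\beta+1}/w_{\alpha,\beta}$ is a polynomial, so restriction to $[-1,1]$ maps $L^2(\mu)$ boundedly into $\mathcal H$. We therefore regard $T$ as a bounded operator on $\mathcal H$.

### Statement

Let $H_n(x|q)$ be the continuous $q$-Hermite polynomials, and put $e_n=q^{n^2/4}H_n(x|q)/(q;q)_n$. Equivalently, for small $s$,
$$
G_s(x):=\frac1{(sz,s/z;q)_\infty}=\sum_{n\ge0}p^{-n^2/2}e_n(x)\,s^n . \tag{5}
$$
Define
$$
E(x,t)=\sum_{n\ge0}e_n(x)\,t^n,\qquad
F(t)=(-At;p)_\infty\;{}_2\phi_1(A,t;-At;p,B).
$$
The function $F$ is entire, since it equals $\sum_k (A,t;p)_k\,(-Ap^kt;p)_\infty B^k/(p;p)_k$.

**Theorem 1** ([IRZ, Theorem 3.1]).

1. *Zero is not an eigenvalue of $T$.*
2. *The eigenvalues of $T$ are exactly the numbers $\lambda=\kappa/t$ with $F(t)=0$.*
3. *Each eigenspace is one-dimensional. It is spanned by $E(\cdot,t)$.*
4. *The set of eigenvalues is countably infinite.*

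In [IRZ], eigenfunctions are sought among the functions of mean zero in $L^2(w_{\alpha,\beta})$, and the orthogonality relation used there presupposes $\alpha,\beta\ge-\frac12$. That space lies in $\mathcal H$ and contains the range of $T$, so Theorem 1 holds on it too.

Equation (3.14) of [IRZ] is $F(t)=0$ with $t=(1-q)q^{1/4}y/2$, where $y$ is the unknown. In that variable $\lambda=q^{-1/2}/y$. The constant $(1-q)/2$ printed in their statement is a misprint. Their proof concludes that $2q^{1/2}\lambda/(1-q)$ is a zero of their function (5.10), and this says exactly that $F(\kappa/\lambda)=0$.

## 2. Earlier work, and what is new

Ismail and Zhang [IZ] treated the Jacobi and continuous $q$-ultraspherical weights. They introduced the $q$-exponential function $\mathcal E_q$ and found its $q$-Hermite expansion. Their method expands an eigenfunction in the polynomials orthogonal for the given weight, which leads to a three-term recurrence. See [ACV] for a later use of this method and for references to related operators.

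The only proof of Theorem 1 that I know is the one in [IRZ, §§2–5], which follows this method. It has four parts:

- a connection formula, obtained from Sears' transformation, the Askey–Wilson integral and the $q$-Saalschütz sum;
- an explicit double-sum solution of the resulting recurrence;
- a minimal solution, found by computer algebra or as a limit of a ${}_3\phi_2$ solution of a more general recurrence;
- asymptotics in three regimes, using a theorem of Schwartz and the Ismail–Wilson asymptotics of ${}_4\phi_3$ polynomials.

Section 7 of [IRZ] outlines a formal variant, which still uses the connection coefficients and the minimal solution. That there are infinitely many eigenvalues is asserted in [IRZ] without a separate argument.

Expansions of $\mathcal E_q$ in orthogonal polynomials were later reproved and generalized; see [IRS], [IR], [KP] and the book [I]. Such an expansion produces eigenfunctions. It does not by itself exclude other $L^2$ eigenfunctions, nor does it give parts 1 and 4.

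**What is new** is the proof of Theorem 1, specifically Steps 2 and 3 below. The $q$-Jacobi space $\mathcal H$ is also the $q$-Hermite space, with an equivalent norm. In the $q$-Hermite basis the eigenvalue recurrence is just $g_{n+1}=tg_n$. This removes all four parts listed above.

Several ingredients are known. The relation $De_n=e_{n-1}$ is classical, and Al-Salam [A] showed that it characterizes the $q$-Hermite polynomials among orthogonal polynomials. Brown and Ismail [BI] used this basis to invert $\mathcal D_q$ for the $q$-Hermite weight itself. Identity (12) is due to Ismail and Stanton ([IS1], [IS2]), and I claim no novelty for the identities of Step 4 or Section 4. All the identities needed from these sources are proved below.

### Tools

Apart from the facts defining $T$, the proof uses the following textbook results.

- The $H_n(x|q)$ are orthogonal in $L^2(w)$ [I, §13.1]. They are complete there, since polynomials are dense.
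- An entire function of order zero with finitely many zeros is a polynomial (Hadamard).
- Euler's sums and the $q$-Vandermonde sum [GR, (II.1), (II.2), (II.6)]. For $|y|<1$,
$$
\frac1{(y;p)_\infty}=\sum_{n\ge0}\frac{y^n}{(p;p)_n},\qquad
(-y;p)_\infty=\sum_{n\ge0}\frac{p^{n(n-1)/2}y^n}{(p;p)_n},
$$
$$
{}_2\phi_1(p^{-n},\sigma;\gamma;p,p)=\sigma^n\frac{(\gamma/\sigma;p)_n}{(\gamma;p)_n}.
$$
- Heine's transformation [GR, (III.2)], needed only to put the answer in the form given in [IRZ]. For $|y|<1$ and $|\gamma/\sigma|<1$,
$$
(y;p)_\infty\,{}_2\phi_1(\sigma,\tau;\gamma;p,y)
=\frac{(\gamma/\sigma,\sigma y;p)_\infty}{(\gamma;p)_\infty}\,
{}_2\phi_1(\sigma,\sigma\tau y/\gamma;\sigma y;p,\gamma/\sigma). \tag{6}
$$

## 3. Proof of Theorem 1

### Step 1. The basis

Since $ap<1$ and $bp<1$, the function $\omega_{\alpha+1,\beta+1}$ is continuous and positive on $[-1,1]$. Hence $\mathcal H=L^2(w)$, with an equivalent norm. Every $g\in\mathcal H$ therefore has a unique norm-convergent expansion $g=\sum g_ne_n$, and each coefficient $g_n$ depends continuously on $g$.

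From the product in (5),
$$
G_s[z/p]=\Bigl(1-\frac{s}{pz}\Bigr)G_{s/p}[z],\qquad
G_s[pz]=\Bigl(1-\frac{sz}{p}\Bigr)G_{s/p}[z].
$$
Thus $DG_s=p^{-1/2}s\,G_{s/p}$. Comparing coefficients of $s^n$ gives
$$
e_0=1,\qquad De_n=e_{n-1}\quad(n\ge1). \tag{7}
$$
Cauchy's estimate, applied to (5) on a small circle in $s$, gives
$$
|e_n(x)|\le C^{n+1}q^{n^2/4} \tag{8}
$$
for $x$ in any compact set, with $C$ depending on the set. So the series $E(x,t)$ converges locally uniformly on $\mathbb C^2$. Put
$$
m_n=L(e_n),\qquad \Phi(t)=\sum_{n\ge0}m_nt^n .
$$
By (8), $\Phi$ is entire of order zero. Also $\Phi(0)=1$.

### Step 2. The companion matrix

Let $f$ be a polynomial. By (3), (4) and $L(P_{n+1})=0$, the polynomial $Tf$ satisfies $\mathcal D_qTf=f$ and $L(Tf)=0$. These two conditions determine a polynomial uniquely. So (7) gives
$$
Te_n=\kappa\,(e_{n+1}-m_{n+1}e_0). \tag{9}
$$
By continuity, for every $g=\sum g_ne_n\in\mathcal H$,
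$$
\kappa^{-1}Tg=-\Bigl(\sum_{n\ge0}m_{n+1}g_n\Bigr)e_0+\sum_{n\ge0}g_ne_{n+1}. \tag{10}
$$
If $Tg=0$, then every $g_n$ vanishes. This proves part 1.

Now let $t\neq0$. By (10), the equation $Tg=(\kappa/t)g$ is equivalent to
$$
g_{n+1}=tg_n\quad(n\ge0)\qquad\text{and}\qquad g_0+t\sum_{n\ge0}m_{n+1}g_n=0 .
$$
The first condition says that $g=g_0E(\cdot,t)$, and this function lies in $\mathcal H$ by (8). The second condition then says that $g_0\Phi(t)=0$. This proves parts 2 and 3 with $\Phi$ in place of $F$.

### Step 3. There are infinitely many eigenvalues

The zero set of $\Phi$ is countable, because $\Phi(0)=1$. Suppose it is finite. By Hadamard's theorem, $\Phi$ is a polynomial. Hence so is
$$
\rho=\sum_n \frac{m_n\,e_n}{\|e_n\|_{L^2(w)}^2}.
$$
By orthogonality, $\int_{-1}^1 e_n\rho\,w\,dx=m_n=L(e_n)$ for every $n$. The compactly supported measures $\rho w\,dx$ and $\mu/\mu(\mathbb R)$ thus have the same moments, so they are equal by the Weierstrass approximation theorem.

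Comparing densities gives $\rho\,\omega_{\alpha,\beta}=1/\mu(\mathbb R)$ on $(-1,1)$, and therefore on $\mathbb C$. But by (2), $\omega_{\alpha,\beta}$ vanishes at $z=a$. This contradiction proves part 4.

### Step 4. $\Phi$ is a nonzero multiple of $F$

We use a simple uniqueness principle.

> **(U)** Let $U(x,t)$ be a formal power series in $t$ whose coefficients are polynomials in $x$. If $DU=tU$ and $U(x_0,t)=0$ for some $x_0$, then $U=0$.

Indeed, the lowest nonzero coefficient would be killed by $D$. It would then be a nonzero constant that vanishes at $x_0$.

For the polynomials $u_n$ in (1), cancelling common factors gives
$$
u_n[z/p]=\frac{(z-p^{n-1/2})(z-p^{n+1/2})}{p^{1/2}(1-q^n)\,z}\;u_{n-1}[z]\qquad(n\ge1).
$$
Replacing $z$ by $1/z$ gives $u_n[pz]$. Subtracting the two, we get
$$
u_0=1,\qquad Du_n=u_{n-1}\quad(n\ge1). \tag{11}
$$
So both $E$ and $\sum u_nt^n$ satisfy $DU=tU$.

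Evaluate them at $z=p^{1/2}$. There $u_n=0$ for $n\ge1$, while $G_s=1/(sp^{-1/2};p)_\infty$. Euler's sums give $e_n[p^{1/2}]=p^{n(n-1)/2}/(p;p)_n$, and hence $E=(-t;p)_\infty$ at this point. By (U),
$$
E(x,t)=(-t;p)_\infty\sum_{n\ge0}u_n(x)\,t^n \tag{12}
$$
as formal power series.

Next we claim that
$$
L(u_k)=(-1)^k\frac{(A,-B;p)_k}{(p,AB;p)_k}. \tag{13}
$$
Let $L'$ be the linear functional on polynomials defined by the right side. Then $L'(1)=1$. For $n\ge1$, formula (1) shows that $L'(P_n)$ is a multiple of
$$
{}_2\phi_1(p^{-n},ABp^{n-1};AB;p,p)=(ABp^{n-1})^n\,\frac{(p^{1-n};p)_n}{(AB;p)_n}=0 .
$$
So $L'$ and $L$ agree on every $P_n$, which proves (13).

Apply $L$ to the coefficients in (12), and then use (6) with $(\sigma,\tau,\gamma,y)=(A,-B,AB,-t)$. For $|t|<1$ this gives
$$
\Phi(t)=(-t;p)_\infty\,{}_2\phi_1(A,-B;AB;p,-t)=\frac{(B;p)_\infty}{(AB;p)_\infty}\,F(t). \tag{14}
$$
Since $\Phi$ and $F$ are entire, they are proportional on all of $\mathbb C$. Theorem 1 is proved. $\qquad\blacksquare$

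## 4. The $q$-exponential function and the $q$-plane wave expansion

This section is not needed for Theorem 1. It recovers the two other principal results of [IRZ].

### The eigenfunctions are $q$-exponentials

The $q$-exponential function of [IZ] and [IRZ, (1.22)] is
$$
\mathcal E_q(x;c,r)=\sum_{n\ge0}\frac{q^{n^2/4}}{(q;q)_n}\,(cq^{(1-n)/2}z,\;cq^{(1-n)/2}/z;q)_n\,r^n .
$$

**Proposition 2** ([IZ]). *For $|t|<1$ we have $E(x,t)=(t^2;q^2)_\infty\,\mathcal E_q(x;-i,-it)$.*

*Proof.* Write $\mathcal E_q(x;-i,-it)=\sum v_n(x)t^n$. Directly from the definition of $D$,
$$
D(cz,c/z;q)_n=-cp^{-1/2}(1-q^n)\,(cpz,cp/z;q)_{n-1}.
$$
Taking $c=-ip^{1-n}$ gives $Dv_n=v_{n-1}$.

At $x=0$, that is $z=i$, we have
$$
v_n(0)=(-i)^nq^{n^2/4}\,\frac{(q^{1-n};q^2)_n}{(q;q)_n}.
$$
This is zero for odd $n$, and equals $(q;q^2)_k/(q^2;q^2)_k$ for $n=2k$. By the $q$-binomial theorem [GR, (II.3)],
$$
\sum_n v_n(0)t^n=\frac{(qt^2;q^2)_\infty}{(t^2;q^2)_\infty}.
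$$
On the other hand $G_s(0)=1/(-s^2;q^2)_\infty$, so Euler's sums in base $q^2$ give $E(0,t)=(qt^2;q^2)_\infty$.

By (U), the identity holds for formal power series. It holds for $|t|<1$ because $E(x,t)/(t^2;q^2)_\infty$ is analytic there. $\qquad\blacksquare$

So the eigenfunction for $\lambda$ is $\mathcal E_q(x;-i,-i\kappa/\lambda)$, renormalized to be entire in the last argument. This is [IRZ, Theorem 3.2]. The last argument is printed there as $\lambda$, but their formula (7.41) confirms the value given here.

### The expansion in $q$-Jacobi polynomials

Write $\Phi_{\alpha,\beta}$ for the function (14).

**Corollary 3** ([IRZ, (6.13)–(6.14)]). *For all $x,t\in\mathbb C$,*
$$
E(x,t)=\sum_{n\ge0}p^{\,n(n-1)/2-\alpha n}\,\frac{(-AB/p;p)_n}{(ABp^{n-1};p)_n}\;
t^n\,\Phi_{\alpha+n,\beta+n}(t)\,P_n^{(\alpha,\beta)}(x|q). \tag{15}
$$

*Proof.* By (11), the constant $d_n=D^nP_n$ is the coefficient of $u_n$ in (1), namely
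$$
d_n=p^{\alpha n-n(n-1)/2}\,\frac{(ABp^{n-1};p)_n}{(-AB/p;p)_n}.
$$
Let $L_n$ be the functional $L$ for the parameters $(\alpha+n,\beta+n)$. By (3) and orthogonality, $L_n(D^nP_k)=d_n\delta_{nk}$. So the coefficient of $P_n$ in any polynomial $f$ is $L_n(D^nf)/d_n$.

Apply this to the partial sums of $E(\cdot,t)$, and use (7) and (8). The coefficient of $P_n$ in $E(\cdot,t)$ is then $t^n\Phi_{\alpha+n,\beta+n}(t)/d_n$. This proves (15) in $L^2(\mu)$.

It remains to check pointwise convergence. For $n\ge1$, $L_n$ is an average over $[-1,1]$, so
$$
|\Phi_{\alpha+n,\beta+n}(t)|\le\max_{[-1,1]}|E(\cdot,t)|.
$$
Since $D^n(P_n/d_n)=1=D^ne_n$, the polynomial $P_n/d_n$ has the same leading coefficient as $e_n$, namely $2^nq^{n^2/4}/(q;q)_n$. Its zeros lie in the convex hull of the support of $\mu$, so it obeys a bound of the form (8).

The series (15) therefore converges locally uniformly in $x$. Both sides are entire in $x$ and agree almost everywhere on $[-1,1]$, so they agree everywhere. $\qquad\blacksquare$

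To obtain the form printed in [IRZ], put $t=ir$, divide by $(t^2;q^2)_\infty$, and use [GR, (III.3)] to write
$$
\Phi(t)=(t;p)_\infty\,{}_2\phi_1(B,-A;AB;p,t).
$$
The polynomial $p_m$ in their (6.13) is to be read as $(q;q)_mP_m/(q^{\alpha+1};q)_m$.
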